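# Geometric statistics of ferromagnetic and determinantal systems: central limit theorems without rates, and positivity of the variance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove central limit theorems for weakly stabilizing statistics of ferromagnetic spin models with finite susceptibility and of determinantal processes. No rate of mixing or stabilization is assumed, and spin models may live on any graph of bounded degree. We also prove the variance lower bounds that such theorems usually assume. For every translation-invariant determinantal kernel, the only additive statistics that can have sub-volume variance are the multiples of the point count. Consequently, Betti numbers have non-degenerate Gaussian fluctuations for the Ising model at every non-critical parameter, and for determinantal processes, including the Ginibre process, at every radius.

## 1. Introduction

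### 1.1 Previous results

For independent input, Penrose [P] and Penrose–Yukich [PY] proved a central limit theorem (CLT) under a moment bound and *weak stabilization*: the effect of changing one site converges as the window grows. This covers Betti numbers at all densities [YSA, HT]. It has been extended to Bernoulli percolation on certain amenable groups [AMC].

Much less is known for dependent input.

- Reddy, Vadlamani and Yogeshwaran [RVY] treat spin models on Cayley graphs. They assume fast decay of all correlations, stretched-exponential stabilization, a growth condition on the graph, and a variance lower bound. Their CLT for Betti numbers requires the model or its complement to be subcritical for percolation. They ask about more general graphs and call the variance assumption "persistent but unavoidable".
- The continuum theory of Błaszczyszyn, Yogeshwaran and Yukich [BYY1] and its latest forms [BYY2, CXY] also assume rates of mixing and stabilization, and a variance lower bound.
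- Weak stabilization is known to suffice for Gibbs point processes that admit a subcritical disagreement coupling [HOS, Ta].
- Association gives CLTs for sums of translates of a fixed function [N, BS], including local statistics of determinantal processes [PDL].
- For determinantal projection kernels, the variance of pair statistics is studied by direct computation in [A1, A2]. I know of no general volume-order lower bound for these processes.

This paper removes the rate and growth assumptions, and proves the variance bound, for two classes that contain the main examples of [RVY].

### 1.2 Spin models on arbitrary graphs

Configurations are sets. We write $\sigma_x=1\{x\in\sigma\}$ and $\sigma_S=(\sigma_x)_{x\in S}$. The *costs* of a function $F$ are
$$D_xF(X)=F(X\cup\{x\})-F(X\setminus\{x\}).$$

A random subset $\sigma$ of a finite set is *ferromagnetic* if its law $\mu$ satisfies the FKG lattice condition $\mu(a\cup b)\mu(a\cap b)\ge\mu(a)\mu(b)$. It is *determinantal* if $\mathbb P(A\subset\sigma)=\det K_A$ for a Hermitian $K$ with $0\le K\le1$. An infinite model has one of these properties if all its finite marginals do.

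Let $W=W_n$ be finite metric spaces with $|W|\to\infty$, whose closed balls satisfy $|B_r(x)|\le N(r)$ with $N$ independent of $n$. Arbitrary finite subsets of a bounded-degree graph are an example. Let $\sigma=\sigma^{(n)}$ be a random subset of $W$, and let $F=F_n(\sigma)$. Put
$$\operatorname{Av}a_x=\limsup_n\frac1{|W|}\sum_{x\in W}a_x,\qquad \theta_x(r)=\sum_{y\notin B_r(x)}|\operatorname{Cov}(\sigma_x,\sigma_y)|,$$
$$g_{x,r}=F(\sigma)-F(\sigma\setminus B_r(x)).$$

**Theorem 1.** *Let $\sigma$ be ferromagnetic or determinantal, and let $F$ have uniformly bounded costs. Assume*

- **(C)** $\operatorname{Av}\theta_x(r)\to0$ *as* $r\to\infty$;
- **(S)** *for each $r$,* $\operatorname{Av}\|g_{x,r}-\mathbb E[g_{x,r}\mid\sigma_{B_R(x)}]\|_2^2\to0$ *as* $R\to\infty$.

*(a) Then $\operatorname{Var}F=O(|W|)$. Along any subsequence on which $\operatorname{Var}F/|W|\to s^2$,*
$$(F-\mathbb EF)/\sqrt{|W|}\Rightarrow\mathcal N(0,s^2).$$

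*(b) In the ferromagnetic case, if $\liminf|W|^{-1}\sum_x\mathbb E\operatorname{Var}(F\mid\sigma_{W\setminus x})>0$, then $\liminf\operatorname{Var}F/|W|>0$.*

For an invariant model on any Cayley graph, amenable or not, (C) holds for all windows if the susceptibility $\chi=\sum_y|\operatorname{Cov}(\sigma_o,\sigma_y)|$ is finite. For determinantal models this is automatic, since $\sum_y|K(o,y)|^2\le1$. Local statistics satisfy (S) trivially.

### 1.3 Translation-invariant statistics

Let $H$ be a translation-invariant measurable function of finite subsets of $\mathbb Z^d$ or $\mathbb R^d$, with $H(\emptyset)=0$. Let $W_n=[-n,n]^d$. We write $Q\uparrow$ when $Q$ runs through cubes with $\operatorname{dist}(o,Q^c)\to\infty$.

For a random set $X$, we say that *the CLT holds with variance $s^2$* if $F=H(X\cap W_n)$ satisfies
$$\operatorname{Var}F/|W_n|\to s^2<\infty,\qquad (F-\mathbb EF)/\sqrt{|W_n|}\Rightarrow\mathcal N(0,s^2).$$

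Call $H$ *additive* if two conditions hold:

- for some $r_0$, $H(X\cup Y)=H(X)+H(Y)$ whenever $\operatorname{dist}(X,Y)>r_0$;
- $H$ is bounded on configurations of bounded cardinality and diameter.

Finite-range statistics, component counts and Betti numbers are the basic examples.

**Theorem 2.** *Let $\sigma\subset\mathbb Z^d$ be either*

- *stationary and ferromagnetic, with $\chi<\infty$; or*
- *determinantal with kernel $\hat f(x-y)$, where $f:\mathbb T^d\to[0,1]$ is measurable and is neither a.e. $0$ nor a.e. $1$.*

*Suppose that $H$ has bounded costs, and that $D_oH((\sigma\triangle A)\cap Q)$ converges in probability as $Q\uparrow$, for each finite $A$. Then the CLT holds with some variance $s^2$. Moreover:*

*(a) If $\sigma$ is ferromagnetic with finite energy, meaning $0<\mathbb E[\sigma_o\mid\sigma_{\mathbb Z^d\setminus o}]<1$ a.s., then $s^2=0$ if and only if $\lim_QD_oH(\sigma\cap Q)=0$ a.s.*

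*(b) If $\sigma$ is determinantal and $H$ is additive, then $s^2>0$ unless $H(X)\equiv c|X|$ for a constant $c$.*

The hypothesis $\chi<\infty$ is necessary, because a stationary ferromagnet has $\operatorname{Var}|\sigma\cap W_n|/|W_n|\to\chi$.

**Theorem 3.** *Let $X$ be the Ginibre process, or the determinantal process on $\mathbb R^d$ with kernel $\hat f(x-y)$ for any nonzero integrable $f:\mathbb R^d\to[0,1]$. Suppose that, under the Palm measure, $D_oH(X\cap Q)$ is bounded in $L^2$ over cubes $Q\ni o$ and converges in $L^2$ as $Q\uparrow$.*

*(a) The CLT holds with some variance $s^2$.*

*(b) If $H$ is additive, then $s^2>0$ unless there is a constant $c$ with $H(\eta)=c|\eta|$ for Lebesgue-a.e. configuration $\eta$ of each cardinality.*

In the exceptional cases of Theorems 2(b) and 3(b), $s^2=c^2\big(K(o,o)-\int|K(o,y)|^2dy\big)$. This vanishes exactly when $c=0$ or $K$ is a projection, so the classification is complete.

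**Corollary 4.** *The Betti numbers $(b_0,\dots,b_{d-1})$ satisfy a multivariate CLT with positive definite covariance matrix for each of the following complexes.*

1. *The union of closed unit cubes centred at the $+$ spins, in the plus state of the Ising model on $\mathbb Z^d$, $d\ge2$, at any $(\beta,h)\neq(\beta_c,0)$.*
2. *The same union of cubes for any model in Theorem 2(a) or 2(b).*
3. *The Čech complex, at any radius, of any process in Theorem 3.*

**Scope.** We obtain no rates of convergence. On lattices we need bounded costs and one of the two sign structures, so our theorems do not formally contain those of [RVY]. The critical Ising model is not covered.

**Methods.** Theorem 1 uses the martingale scheme of [P] and Newman's covariance inequality [N]. The new ingredient is Lemma 5: if sites are revealed in a *random* order, (C) alone localizes the effect of each revelation. The determinantal variance bounds come from an uncertainty principle for free fermions (Lemma 7). Bounding fluctuations from below by a commutator is a classical idea in quantum statistical mechanics; see [PS].

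## 2. Proof of Theorem 1

Normalize the costs of $F$ to be at most 1 in absolute value. We repeatedly use the bound $\operatorname{Av}\sum_{y\in B_r(x)}a_y\le N(r)\operatorname{Av}a_x$ for $a\ge0$.

### 2.1 Two inequalities

Both classes are stable under conditioning on spins. Ferromagnets are positively associated [FKG], and determinantal measures are negatively associated [L].

If $h$ depends only on $\sigma_A$ and has costs bounded by $a$, then both functions $a|\sigma\cap A|\pm h$ are increasing. Let $h',A',a'$ be a second such triple, with $A\cap A'=\emptyset$. Applying association to the four resulting pairs gives
$$|\operatorname{Cov}(h,h')|\le aa'\sum_{x\in A,\,y\in A'}|\operatorname{Cov}(\sigma_x,\sigma_y)|.\tag{1}$$

For $x\notin S$, put $p=\mathbb E[\sigma_x\mid\sigma_S]$ and
$$\Delta_x^Sh=\mathbb E[h\mid\sigma_{S\cup x}]-\mathbb E[h\mid\sigma_S]=\frac{\sigma_x-p}{p(1-p)}\operatorname{Cov}(h,\sigma_x\mid\sigma_S),$$
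read as $0$ if $p\in\{0,1\}$. For $x\notin A$, this formula and (1) for the conditional law give
$$|\Delta_x^Sh|\le a\sum_{y\in A}|\Delta_x^S\sigma_y|,\qquad \mathbb E|\Delta_x^S\sigma_y|=2\,\mathbb E|\operatorname{Cov}(\sigma_x,\sigma_y\mid\sigma_S)|.\tag{2}$$

### 2.2 Localization in a random order

Let $(U_x)$ be independent uniform variables on $[0,1]$, independent of $\sigma$. All conditional expectations are also taken given $U$. Set
$$S_x=\{y:U_y<U_x\},\qquad \Delta_x=\Delta_x^{S_x},\qquad Z_{x,r}=\sum_{y\notin B_r(x)}|\Delta_x\sigma_y|.$$

**Lemma 5.** *Assume (C).*

*(i) $\operatorname{Av}\mathbb EZ_{x,r}^2\to0$ as $r\to\infty$.*

*(ii) Fix $r$, and let $h_x$ be functions of $\sigma_{B_r(x)}$ with $|h_x|\le1$. For $S=S_x$ and for $S=S_x\cup\{x\}$,*
$$\operatorname{Av}\mathbb E\big|\mathbb E[h_x\mid\sigma_S]-\mathbb E[h_x\mid\sigma_{S\cap B_R(x)}]\big|\to0\quad\text{as }R\to\infty.$$

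**Proof for ferromagnets.** In any order of revelation, every $\Delta_x\sigma_y$ has the sign of $\sigma_x-p$. Hence all terms are nonnegative in the identity
$$\operatorname{Cov}(\sigma_y,\sigma_z)=\sum_x\mathbb E[\Delta_x\sigma_y\,\Delta_x\sigma_z].\tag{3}$$
The term $x=z$ equals $\mathbb E\operatorname{Cov}(\sigma_y,\sigma_z\mid\sigma_{S_z})$. So by (2), for every $S\not\ni x$,
$$\mathbb E|\Delta_x^S\sigma_y|\le2\operatorname{Cov}(\sigma_x,\sigma_y).\tag{4}$$

Expand $Z_{x,r}^2$ as a sum over pairs $y,z$. Use (3) for pairs at distance greater than $r'$. For the other pairs use (4) and $|\Delta_x\sigma_z|\le1$. This gives
$$\operatorname{Av}\mathbb EZ_{x,r}^2\le\operatorname{Av}\theta_x(r')+2N(r')\operatorname{Av}\theta_x(r).$$
Letting $r\to\infty$ and then $r'\to\infty$ proves (i).

For (ii), first reveal $S\cap B_R(x)$, and then the rest of $S$ one site at a time. By (2) and (4), the expectation in (ii) is at most $4\sum_{u\in B_r(x)}\theta_u(R-r)$. ∎

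**Proof for determinantal measures.**

*Step 1: conditional kernels.* Suppose that $\sigma\cap S=\eta$ has probability $\pi>0$, and put $M=K_S-I_{S\setminus\eta}$. Then $|\det M|=\pi$. The conditional law off $S$ is determinantal with kernel
$$K^S=K-K_{\cdot,S}M^{-1}K_{S,\cdot}.\tag{5}$$
We extend $K^S$ by zero on the rows and columns in $S$. Since $\|M\|\le1$, we have $\|M^{-1}\|\le1/\pi$.

Revealing one more site $z$ subtracts
$$K^S(x,z)K^S(z,y)\big/\big(K^S(z,z)-1+\sigma_z\big)$$
from the entry $(x,y)$. Two facts follow directly. Entries indexed by unrevealed sites are martingales, and a projection remains a projection.

*Step 2: dilation.* On $W\times\{0,1\}$, identify $W$ with the first layer and let balls include both layers. Consider the projection
$$P=\begin{pmatrix}K&\sqrt{K-K^2}\\ \sqrt{K-K^2}&1-K\end{pmatrix}.\tag{6}$$
For $S\subset W$, the restriction of $P^S$ to $W$ is $K^S$. For $u\in W$, put $\tau_u(r)=\|1_{B_r(u)^c}P\delta_u\|$. We claim that $\operatorname{Av}\tau_u(r)\to0$.

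With $K$ in place of $P$, this follows from (C), because $|\operatorname{Cov}(\sigma_x,\sigma_y)|=|K(x,y)|^2$ for $x\ne y$. It passes to powers of $K$ by induction, since
$$\|1_{B_{r+r'}(u)^c}K^{m+1}\delta_u\|\le\|1_{B_r(u)^c}K^m\delta_u\|+\sum_{y\in B_r(u)}\|1_{B_{r'}(y)^c}K\delta_y\|.$$
It then passes to $\sqrt{K-K^2}$ by uniform polynomial approximation on $[0,1]$. This proves the claim.

*Step 3: a contraction.* Fix $r$ and $t<1$. Call a random set $S\subset W\setminus\{u\}$ *admissible for $u$* if it is independent of $\sigma$, the events $\{y\in S\}$ are independent, and $\mathbb P(y\in S)\le t$ for $y\notin B_{2r}(u)$. For $R\ge2r$, write
$$B_R=B_R(u),\quad v=P^S\delta_u,\quad v_R=P^{S\cap B_R}\delta_u,\quad e(R)=\mathbb E\|1_{B_R^c}v_R\|^2.$$

All these kernels are projections, so $\|v\|^2=v(u)$ and $\|v_R\|^2=v_R(u)$. Hence
$$\mathbb E\|v\|^2=\mathbb E\|v_R\|^2=P(u,u).\tag{7}$$
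Also, $1_{B_R}v_R$ is the conditional expectation of $1_{B_R}v$ given $S$ and $\sigma_{S\cap B_R}$. By Pythagoras and (7),
$$\mathbb E\|v-1_{B_R}v_R\|^2=e(R).\tag{8}$$

Let $R'>R$. For $y\in B_{R'}\setminus B_R$, the event $\{y\notin S\}$ is independent of $v_R$ and has probability at least $1-t$. The martingale property and Jensen's inequality therefore give
$$\mathbb E\|1_{B_{R'}}v_{R'}\|^2\ge\mathbb E\|1_{B_{R'}\setminus S}v_R\|^2\ge\mathbb E\|1_{B_R}v_R\|^2+(1-t)\,\mathbb E\|1_{B_{R'}\setminus B_R}v_R\|^2.$$
By (7), it follows that
$$e(R')\le t\,e(R)+\mathbb E\|1_{B_{R'}^c}v_R\|^2.$$

Outside $B_R$, formula (5) writes $v_R$ as a combination of the vectors $P\delta_w$, $w\in B_R\cap W$, with coefficients bounded by $1/\pi$. Here $\pi$ is the probability of the revealed pattern. There are at most $2^{N(R)}$ patterns, and $\|v_R\|\le1$. Thus
$$e(R')\le t\,e(R)+2^{N(R)}\sum_{w\in B_R\cap W}\tau_w(R'-R).$$

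Let $e_u(R)\le1$ be the supremum of $e(R)$ over admissible $S$. By Step 2, $\limsup_{R'}\operatorname{Av}e_u(R')\le t\operatorname{Av}e_u(R)$ for every $R\ge2r$. Since $t<1$,
$$\operatorname{Av}e_u(R)\to0\quad\text{as }R\to\infty.\tag{9}$$

*Step 4: conclusion.* Since $(K^S)^2\le K^S$, we have $\sum_{y\ne x}|K^S(x,y)|^2\le p(1-p)$. Hence $Z_{x,R}\le1$. Given any value $U_x\le t$, the set $S_x$ is admissible for $x$. So (2) and (8) give
$$\mathbb EZ_{x,R}^2\le\mathbb EZ_{x,R}\le2e_x(R)+1-t.$$
Use (9) and let $t\uparrow1$ to obtain (i).

For (ii), condition on a value $U_x\le t$ and on the set $S\cap B_r(x)$. Then $S$ is admissible for each $u\in B_r(x)\setminus S$. The quantity $\mathbb E[h_x\mid\sigma_S]$ is a polynomial in the entries $K^S(w,u)$, with $u,w\in B_r(x)\setminus S$. Its coefficients depend only on the revealed spins in $B_r(x)$, and its Lipschitz constant is bounded in terms of $N(r)$.

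The entry $K^{S\cap B_R(x)}(w,u)$ is the conditional expectation of $K^S(w,u)$ given $S$ and $\sigma_{S\cap B_R(x)}$. For $R\ge3r$, it is therefore at least as good an $L^2$ approximation as $v_{R-r}(w)$. By (8), the error is at most $e_u(R-r)^{1/2}$. Use (9) and let $t\uparrow1$ again. ∎

### 2.3 Proof of part (a)

Apply (2) to $F(\sigma\setminus B_r(x))$ to get
$$|\Delta_xF-\Delta_xg_{x,r}|\le Z_{x,r}.\tag{10}$$
The operator $\Delta_x$ is an $L^2$ contraction, and $\operatorname{Var}F=\sum_x\mathbb E(\Delta_xF)^2$. Hence
$$\limsup_n\frac{\operatorname{Var}F}{|W|}\le2\operatorname{Av}\mathbb Eg_{x,r}^2+2\operatorname{Av}\mathbb EZ_{x,r}^2.\tag{11}$$
This does not use (S). Since $|g_{x,r}|\le N(r)$, we obtain $\operatorname{Var}F=O(|W|)$.

Fix $\varepsilon>0$. We approximate $\Delta_xF$ in three steps.

1. By (10) and Lemma 5(i), replace it with $\Delta_xg_{x,r}$.
2. By (S), replace $g_{x,r}$ with a bounded local function.
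3. By Lemma 5(ii), localize the two conditional expectations that define $\Delta_x$.

This produces a radius $R$ and uniformly bounded functions $Y_x$ of $(U,\sigma)$ restricted to $B_R(x)$, such that
$$\operatorname{Av}\mathbb E(\Delta_xF-Y_x)^2\le\varepsilon^2.$$

If $B_R(x)$ and $B_R(y)$ are disjoint, averaging over $U$ and applying (1) gives
$$|\operatorname{Cov}(Y_x^2,Y_y^2)|\le C_\varepsilon\sum_{u\in B_R(x),\,w\in B_R(y)}|\operatorname{Cov}(\sigma_u,\sigma_w)|.$$
By (C), $\operatorname{Var}\sum_xY_x^2=O(|W|)$. Since $\varepsilon$ is arbitrary, Cauchy–Schwarz shows that
$$|W|^{-1}\Big(\sum_x(\Delta_xF)^2-\operatorname{Var}F\Big)\to0\quad\text{in }L^1.$$
Also $\max_x(\Delta_xF)^2\le2\max_xY_x^2+2\sum_x(\Delta_xF-Y_x)^2$, so $\mathbb E\max_x(\Delta_xF)^2=o(|W|)$.

McLeish's theorem [McL] states that a martingale difference array with $\max_i|\xi_i|\to0$ in $L^2$ and $\sum_i\xi_i^2\to s^2$ in probability satisfies $\sum_i\xi_i\Rightarrow\mathcal N(0,s^2)$. Apply it to the variables $\Delta_xF/\sqrt{|W|}$, listed in increasing order of $U_x$. ∎

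### 2.4 Proof of part (b)

Put
$$g=g_{x,0},\quad \tilde g=\mathbb E[g\mid\sigma_{B_R(x)}],\quad \varepsilon_x=\|g-\tilde g\|_2,$$
$$q_x=\mathbb E\operatorname{Var}(F\mid\sigma_{W\setminus x})=\mathbb E\operatorname{Var}(g\mid\sigma_{W\setminus x})\le1.$$

Colour $W$ with $N(R)$ colours so that distinct sites of the same colour are more than $R$ apart. For each colour, use an order that reveals that colour last. Let $\Delta_x$ now denote the increment in the order belonging to the colour of $x$. Then
$$\sum_x\mathbb E(\Delta_xF)^2\le N(R)\operatorname{Var}F.\tag{12}$$

All of $B_R(x)\setminus x$ is revealed before $x$. So (2) and (4) give $\mathbb E|\Delta_x(F-g)|\le2\theta_x(R)$. For the same reason,
$$\|\Delta_x\tilde g\|_2\ge\|\tilde g-\mathbb E[\tilde g\mid\sigma_{W\setminus x}]\|_2\ge\sqrt{q_x}-\varepsilon_x.$$
Since $|\Delta_x\tilde g|\le2$, we get $\mathbb E|\Delta_x\tilde g|\ge q_x/2-\varepsilon_x$. Therefore
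$$\mathbb E|\Delta_xF|\ge q_x/2-2\varepsilon_x-2\theta_x(R).$$
For large fixed $R$, the average of the right side has positive lower limit. Cauchy–Schwarz and (12) finish the proof. ∎

## 3. Theorem 2: the CLT and part (a)

We use the standard *approximation principle*. Suppose that for every $\varepsilon>0$ there are statistics $F'$ that satisfy the CLT with some variance, and $\limsup\operatorname{Var}(F-F')/|W_n|\le\varepsilon$. Then $F$ satisfies the CLT with some variance.

Let $F=H(\sigma\cap W_n)$. The variable
$$G_{Q,r}=H(\sigma\cap Q)-H((\sigma\cap Q)\setminus B_r(o))$$
is a telescoping sum of boundedly many costs, evaluated at finite modifications of $\sigma$. It therefore converges in $L^2$ to some $G_r$ as $Q\uparrow$. The limit $G_r$ can be approximated in $L^2$ by local functions. Since most sites of $W_n$ are far from its boundary, (S) holds. Condition (C) holds because $\chi<\infty$. By Theorem 1, only the convergence of the variance remains to be shown.

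Tile space with cubes of side $\ell$, and let $F_\ell=\sum_QH(\sigma\cap Q)$, summed over the tiles contained in $W_n$. The summands form a stationary field, and their covariances are summable by (1). Thus $\operatorname{Var}F_\ell/|W_n|$ converges.

For the function $F-F_\ell$ and a site $x$ deep inside a tile $Q$, the variable $g_{x,r}$ has the law of $G_{W_n-x,r}-G_{Q-x,r}$. Apply (11), after normalizing costs, and let $\ell\to\infty$ and then $r\to\infty$. This gives
$$\lim_\ell\limsup_n\operatorname{Var}(F-F_\ell)/|W_n|=0.$$
Hence $\operatorname{Var}F/|W_n|$ converges, and the CLT holds.

For (a), let $D=\lim_QD_oH(\sigma\cap Q)$. Finite energy makes the law of $\sigma$ quasi-invariant under finite modifications. So if $D=0$ a.s., every $G_r$ vanishes, and (11) gives $s^2=0$. Otherwise,
$$\liminf_n\frac1{|W_n|}\sum_x\mathbb E\operatorname{Var}(F\mid\sigma_{W_n\setminus x})\ge\mathbb E\big[D^2\operatorname{Var}(\sigma_o\mid\sigma_{\mathbb Z^d\setminus o})\big]>0,$$
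and Theorem 1(b) applies. ∎

## 4. Two inequalities for determinantal processes

### 4.1 The fermionic state

Let $X$ be determinantal on a standard $\sigma$-finite measure space $E$, with trace-class kernel $K=\sum_i\lambda_i\varphi_i\otimes\bar\varphi_i$, where the $\varphi_i$ are orthonormal. Let $I$ contain each index $i$ independently with probability $\lambda_i$. Define
$$\Omega(x_1,\dots,x_k)=\det[\varphi_i(x_l)]_{i\in I,\,l\le k}$$
if $k=|I|$, and $\Omega=0$ otherwise. We integrate over configurations with the measure $\sum_kdx_1\cdots dx_k/k!$, so that $\|\Omega\|=1$.

We use three standard facts. The first is [HKPV, Theorem 7]. The other two express that $\mathbb E\langle\Omega,\cdot\,\Omega\rangle$ is the gauge-invariant quasi-free state with symbol $K$ (see [BR, §5.2]).

**(F1)** The process $X$ has density $\mathbb E|\Omega|^2$.

**(F2)** For $\Lambda\subset E$ and tuples $\eta,\eta'$ in $\Lambda$ of equal length, put
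$$\rho_\Lambda(\eta,\eta')=\mathbb E\int\Omega(\eta,\zeta)\overline{\Omega(\eta',\zeta)}\,d\zeta,$$
where $\zeta$ ranges over configurations in $E\setminus\Lambda$. This is the density matrix of the quasi-free state with symbol $K_\Lambda$. If $\|K_\Lambda\|<1$, the Cauchy–Binet formula gives
$$\rho_\Lambda(\eta,\eta')=\det(1-K_\Lambda)\det[L(\eta_a,\eta'_b)],\qquad L=K_\Lambda(1-K_\Lambda)^{-1}.$$

**(F3)** (Wick's rule.) Let $\Lambda$ be finite, with counting measure. Let $x\ne y$ lie in $\Lambda\setminus\xi$, and put $M=K_\Lambda-I_{\Lambda\setminus(\xi\cup\{x,y\})}$. Then $|\rho_\Lambda((x,\xi),(y,\xi))|$ is the modulus of the minor of $M$ with row $y$ and column $x$ deleted.

### 4.2 An upper bound

**Lemma 6.** *For every measurable real $F$,*
$$\operatorname{Var}F(X)\le\mathbb E\sum_{x\in X}(D_xF(X))^2.$$

For projections on finite sets, this also follows from the spectral gap of the down-up walk [ALOV].

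**Proof.** By truncation and Fatou's lemma, we may assume that $F$ is bounded.

First let $K$ be a projection of rank $k$, and let $K_l$ denote $K$ acting in the $l$-th variable. Every antisymmetric function in the range of $K_1\cdots K_k$ is a multiple of $\Omega$. Thus $K_1\cdots K_k(F\Omega)=(\mathbb EF)\Omega$. Since the $K_l$ are commuting projections,
$$\operatorname{Var}F=\|(1-K_1\cdots K_k)F\Omega\|^2\le\sum_l\|(1-K_l)F\Omega\|^2.$$
The function $F_l=F(X\setminus x_l)$ does not depend on $x_l$, so $(1-K_l)F_l\Omega=0$. The $l$-th term is therefore at most $\|(F-F_l)\Omega\|^2$. This proves the lemma for projections.

If $K$ has finite rank $m$, it is the restriction to $E$ of the projection onto the orthonormal vectors $(\sqrt{\lambda_i}\varphi_i,\sqrt{1-\lambda_i}\,\delta_i)$ on $E\sqcup\{1,\dots,m\}$. Apply the previous case, with $F$ ignoring the added points.

In general, keep the first $m$ eigenvalues. By (F1), the resulting process can be coupled to equal $X$ unless $\max I>m$. Both processes have at most $|I|$ points, and $\mathbb E|I|<\infty$. So both sides of the inequality converge as $m\to\infty$. ∎

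### 4.3 A lower bound

A *test* for $F$ in a region $\Lambda\subset E$ consists of:

- a set $V\subset\Lambda$, and a measurable set $\mathcal E$ of finite configurations in $\Lambda\setminus V$;
- a self-adjoint finite-rank operator $T$ on $L^2(V)$ with $\|T\|\le1$;
- a bounded function $\kappa$ such that, whenever $\zeta\cap\Lambda\in\mathcal E$ and $x,y\in V$,
$$F(\zeta\cup x)-F(\zeta\cup y)=\kappa(\zeta\cap\Lambda,x,y).$$

The *value* of the test is
$$\gamma=\int_{\mathcal E}\int_V\int_VT(x,y)\,\kappa(\xi,x,y)\,\rho_\Lambda((y,\xi),(x,\xi))\,dx\,dy\,d\xi.$$

**Lemma 7 (uncertainty principle).** *Let $F(X)\in L^2$. For tests in disjoint regions $\Lambda_1,\dots,\Lambda_m$,*
$$\Big|\sum_j\gamma_j\Big|^2\le16\operatorname{Var}F(X)\sum_j\operatorname{Tr}K_{\Lambda_j}.$$

**Proof.** Define a bounded self-adjoint operator $J_j$ on antisymmetric functions by
$$(J_j\psi)(x,\zeta)=\int_{V_j}T_j(x,y)\psi(y,\zeta)\,dy\qquad\text{if }x\in V_j,\ \zeta\cap\Lambda_j\in\mathcal E_j.$$
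Set $J_j\psi=0$ on configurations not of this form, and let $J=\sum_jJ_j$. Integrating out the points outside $\Lambda_j$ gives
$$\mathbb E\big[\langle F\Omega,J_j\Omega\rangle-\langle J_j\Omega,F\Omega\rangle\big]=\gamma_j.$$
Subtracting real constants from $F$ and $J$ does not change this commutator. By Cauchy–Schwarz, for every real $c$,
$$\Big|\sum_j\gamma_j\Big|^2\le4\operatorname{Var}F(X)\;\mathbb E\|(J-c)\Omega\|^2.\tag{13}$$

Choose an orthonormal eigenbasis of each $T_j$. This identifies $L^2(V_j)$ with $\ell^2(\hat V_j)$ for a countable set $\hat V_j$. The resulting unitary map of $L^2(E)$ sends Slater determinants to Slater determinants. So, by (F1), the transformed $\Omega$ describes another determinantal process $\hat X$.

In the new coordinates, $J_j$ is a multiplication operator. It multiplies by the eigenvalue indexed by $a$ if $\hat X\cap\hat V_j=\{a\}$ and $\hat X\cap(\Lambda_j\setminus V_j)\in\mathcal E_j$. Otherwise it multiplies by $0$.

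Removing a point of $\hat X$ changes $J$ by at most 2, and only if that point lies in one of the transformed regions. The $j$-th region contains $\operatorname{Tr}K_{\Lambda_j}$ points on average. Take $c=\mathbb EJ(\hat X)$ and apply Lemma 6 to $\hat X$:
$$\mathbb E\|(J-c)\Omega\|^2=\operatorname{Var}J(\hat X)\le4\sum_j\operatorname{Tr}K_{\Lambda_j}.$$
Insert this into (13). ∎

In Theorems 2 and 3, a test for $H$ in a bounded region has of order $|W_n|$ disjoint translates inside $W_n$, all with the same value. For the Ginibre kernel, translation conjugates $K$ by a function of modulus one, and we conjugate $T$ by the same function. Lemma 7 therefore gives:
$$\text{if some test in a bounded region has }\gamma\ne0,\text{ then }s^2>0.\tag{14}$$

## 5. Proof of Theorem 3

### 5.1 Part (a)

We use block approximation, as in [Tr] for Poisson input. Let $F=H(X\cap W_n)$, and define $F_\ell$ as in Section 3. Let $Q_x$ be the tile containing $x$, and let $\mathbb E^o$ denote Palm expectation. By Lemma 6 and Campbell's formula,
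$$\operatorname{Var}(F-F_\ell)\le K(o,o)\int_{W_n}\mathbb E^o\big|D_oH(X\cap(W_n-x))-1_{\{Q_x\subset W_n\}}D_oH(X\cap(Q_x-x))\big|^2dx.$$
The integrand is bounded. It is small when $Q_x\subset W_n$ and $x$ is far from $\partial Q_x$. Hence
$$\lim_\ell\limsup_n\operatorname{Var}(F-F_\ell)/|W_n|=0.$$

Fix $\ell$, and let $H_m$ be $H$ truncated at $\pm m$. By Lemma 6, the error made by replacing $H$ with $H_m$ in $F_\ell$ has variance at most
$$|W_n|\,\ell^{-d}\;\mathbb E\sum_{x\in X\cap Q}\big(D_x(H-H_m)(X\cap Q)\big)^2.$$
The expectation tends to $0$ as $m\to\infty$, by dominated convergence. By the approximation principle, it suffices to prove the CLT for the bounded stationary field $Y_Q=H_m(X\cap Q)$, indexed by tiles.

The process $X$ is negatively associated [G]. Let $\mathcal I,\mathcal J$ be disjoint finite sets of tiles, and let $h,h'$ be bounded Lipschitz functions. The proof of (1) gives
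$$|\operatorname{Cov}(h(Y_{\mathcal I}),h'(Y_{\mathcal J}))|\le4m^2\operatorname{Lip}(h)\operatorname{Lip}(h')\sum_{Q\in\mathcal I,\,Q'\in\mathcal J}\int_Q\int_{Q'}|K|^2.$$
Since $K(o,\cdot)\in L^2$, the last sum is at most $\min(|\mathcal I|,|\mathcal J|)\,\vartheta(\operatorname{dist}(\mathcal I,\mathcal J))$ for a function $\vartheta$ tending to $0$. This is $(BL,\theta)$-dependence. A stationary square-integrable $(BL,\theta)$-dependent field satisfies the CLT on cubes, with variance equal to the sum of its covariances [BS, Theorem 3.1.12]. ∎

### 5.2 Part (b)

The kernel $K$ is continuous and has two further properties.

First, $\det[K(z_a,z_b)]>0$ for distinct points $z_a$. Indeed, a nontrivial exponential sum cannot vanish on the set $\{f>0\}$, which has positive measure. For Ginibre, the reproducing kernels at distinct points are linearly independent.

Second, $\|K_\Lambda\|<1$ for bounded $\Lambda$. Otherwise, by compactness of $K_\Lambda$, a nonzero compactly supported $\varphi$ would satisfy $K\varphi=\varphi$. Its Fourier transform is nonzero a.e., which forces $f=1$ a.e. and contradicts integrability. For Ginibre, $\varphi$ would be a Gaussian times an entire function, which is also impossible.

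So (F2) applies, with the continuous kernel
$$L(x,y)=K(x,y)+\big\langle K(\cdot,x),(1-K_\Lambda)^{-1}K(\cdot,y)\big\rangle_{L^2(\Lambda)}.$$
The second term is a positive semidefinite kernel. Therefore $\rho_\Lambda$ is continuous, and $\rho_\Lambda(z,z)>0$ for every tuple $z$ of distinct points.

Suppose that $s^2=0$. Fix distinct points $z_1,\dots,z_k$, and a cube $\Lambda$ containing their $(r_0+2)$-neighbourhood. Choose disjoint balls $V_a$ centred at $z_a$, of radius less than 1, so small that
$$\rho_\Lambda(\eta,\eta')\neq0\qquad\text{for all }\eta,\eta'\in V_1\times\dots\times V_k.$$

Fix $a$ and take $V=V_a$. Let $\mathcal E$ be any measurable set of configurations consisting of exactly one point in each $V_b$, $b\ne a$. By additivity, any $T$ as in §4.3 gives a test with
$$\kappa(\xi,x,y)=H(\xi\cup x)-H(\xi\cup y).$$
By (14), all these tests have value $0$. The complex span of the allowed kernels $T$ contains every product $1_{V'}(x)1_{V''}(y)$ with $V',V''\subset V$. Hence $\kappa\rho_\Lambda=0$ a.e., and so $\kappa=0$ a.e.

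This holds for each $a$, so $H$ is a.e. constant on $V_1\times\dots\times V_k$. The space of $k$-point subsets of $\mathbb R^d$ is connected, so $H$ is a.e. equal to a single constant on it. Taking the points far apart and using additivity, this constant is $kH(\{o\})$. ∎

## 6. Proof of Theorem 2(b)

On the lattice there are no small displacements, so we move a particle between two distant patterns instead.

A *certificate for the cost $c$* is a pair $(A,\eta)$, with $A\ni o$ finite and $\eta\subset A\setminus o$, such that $D_oH(X)=c$ whenever $X\cap(A\setminus o)=\eta$. By additivity, every value of $D_oH$ has a certificate: surround the configuration with an empty layer. If $H$ is not a multiple of $|X|$, there are thus certificates $(A,\eta)$ and $(A',\eta')$ for two costs $c\ne c'$. We may assume $c\neq0$.

A nonzero trigonometric polynomial is nonzero a.e. Hence $0<K_A<1$, and every pattern has positive probability. So $M_A=K_A-I_{A\setminus(\eta\cup o)}$ is invertible. Put $\alpha=M_A^{-1}\delta_o$, extended by zero, and define $\alpha'$ in the same way.

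We use tests with $V=\{x,y\}$ and $\mathcal E=\{\xi\}$. If $\kappa(\xi,x,y)\ne0$ and $\rho_\Lambda((x,\xi),(y,\xi))\neq0$, a suitable phase for $T(x,y)$ makes $\gamma\ne0$. By (14), it suffices to find one such triple.

**Case 1: $f(1-f)$ is not a.e. zero.** Pass to the two-layer process with kernel (6), and let $H$ ignore the second layer. For $y$ in the second layer, take $\Lambda=A\cup\{y\}$, $V=\{o,y\}$ and $\xi=\eta$. Then $\kappa(\xi,o,y)=c\ne0$. By (F3) and Cramer's rule,
$$|\rho_\Lambda((o,\xi),(y,\xi))|=|\det M_A|\,\big|(\sqrt{K-K^2}\,\alpha)(y)\big|.$$
The function $\sqrt{K-K^2}\,\alpha$ has Fourier transform $\sqrt{f(1-f)}\,\hat\alpha$, which is not a.e. zero. So some $y$ works.

**Case 2: $f$ is an indicator function.** Since $\mathbb T^d$ is connected, there is a point $k_0$ such that every neighbourhood of $k_0$ meets both $\{f=0\}$ and $\{f=1\}$ in positive measure.

*We can arrange that $\hat\alpha(k_0)\ne0$.* Suppose that $\hat\alpha(k_0)=0$. The function $f\hat\alpha$ is nonzero but vanishes on a set of positive measure, so it is not a trigonometric polynomial. Hence $(K\alpha)(w)\ne0$ for arbitrarily distant sites $w$.

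Add such a $w$ to both $A$ and $\eta$. The result is still a certificate for $c$. By block inversion, its vector is
$$\tilde\alpha=\alpha+t\big(\delta_w-M_A^{-1}K_{A,w}\big),$$
where $t$ is a nonzero multiple of $(K\alpha)(w)$. Since $K_{A,w}\to0$ as $w\to\infty$, the Fourier transform of $\tilde\alpha$ at $k_0$ has modulus $|t|(1+o(1))$. This is nonzero for distant $w$. In the same way we arrange that $\hat\alpha'(k_0)\ne0$.

For large $z$, take
$$\Lambda=A\cup(A'+z),\qquad V=\{o,z\},\qquad \xi=\eta\cup(\eta'+z).$$
Then $\kappa(\xi,o,z)=c-c'\neq0$. The matrix $M$ in (F3) has diagonal blocks $M_A$ and $M_{A'}$, and off-diagonal block $C_z=K_{A,A'+z}$. By (F3), $|\rho_\Lambda((o,\xi),(z,\xi))|=|\det M|\,|M^{-1}(o,z)|$.

Only odd terms of the Neumann series contribute to the off-diagonal block of $M^{-1}$. Therefore
$$M^{-1}(o,z)=-\langle\alpha,K\alpha'(\cdot-z)\rangle+O(\|C_z\|^3).$$
Moreover $\sum_z\|C_z\|^2<\infty$.

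Suppose that $M^{-1}(o,z)=0$ for all large $z$. Then the sequence $\langle\alpha,K\alpha'(\cdot-z)\rangle$ is summable. It is the sequence of Fourier coefficients of $\overline{\hat\alpha}\,\hat\alpha'f$, so this function agrees a.e. with a continuous function. Dividing by $\overline{\hat\alpha}\,\hat\alpha'$, we find that $f$ agrees a.e. with a continuous function near $k_0$. This contradicts the choice of $k_0$. So some $z$ works. ∎

## 7. Proof of Corollary 4

Let $H=\sum_{k<d}t_kb_k$ with $(t_k)\ne0$, using homology over any field. By the Cramér–Wold device, it suffices to prove the CLT for $H$ with $s^2>0$. Clearly $H$ is additive.

**Stabilization** (compare [YSA, HT]). We have
$$b_k=\#\{k\text{-cells}\}-\operatorname{rank}\partial_k-\operatorname{rank}\partial_{k+1}.$$
Fix a locally finite configuration. Once $Q$ is large, inserting $o$ adds a fixed finite set of cells. The resulting increase of $\operatorname{rank}\partial_k$ is the dimension of the span of the boundaries of the new $k$-cells, modulo the boundaries of the old ones. This nonnegative integer is nonincreasing in $Q$, so it is eventually constant. Thus $D_oH$ converges for every configuration.

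The cost is at most a constant times the number of added cells of dimension at most $d$. On $\mathbb Z^d$, that number is at most $3^d$. For the Čech complex at radius $r$, it is bounded by a polynomial in the number of points within distance $2r$ of $o$. This count has finite Palm moments of all orders, by Hadamard's inequality. The stabilization hypotheses of Theorems 2 and 3 follow.

**Non-degeneracy.** Suppose that $H=c|X|$, almost everywhere in the continuum case. A single point and a pair of neighbouring points both give contractible complexes, so $c=t_0=0$.

For $1\le k<d$, there are configurations with the homology of $S^k$:

- on the lattice, take $(\{-1,0,1\}^{k+1}\setminus\{0\})\times\{0\}^{d-k-1}$;
- in $\mathbb R^d$, take any small perturbation of the vertices of a regular $(k+1)$-simplex whose circumradius is slightly larger than $r$.

Thus every $t_k$ vanishes, a contradiction. So Theorems 2(b) and 3(b) give $s^2>0$. For a ferromagnet with finite energy, a certificate for a nonzero cost occurs with positive probability, and Theorem 2(a) gives $s^2>0$.

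**The Ising model.** The plus state is stationary and ferromagnetic, and it has finite energy. Its susceptibility is finite for $h\ne0$ [LP], and for $h=0$, $\beta<\beta_c$ [ABF]. For $h=0$, $\beta>\beta_c$, finiteness follows from the exponential decay of truncated correlations, proved in [DGR] for $d\ge3$ and known from the exact solution for $d=2$ [MW]. ∎
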